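# Traffic flow with bounded acceleration: well-posedness and approximation for the two-phase model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study Lebacque's two-phase traffic model, in which every vehicle either travels at the equilibrium speed or accelerates as fast as it can. We show that this rule does not determine the flow: a queue at a green light has a continuum of solutions. One admissibility condition, which forbids vehicles to leave the equilibrium phase, makes the problem well posed for every concave fundamental diagram and for bounded densities with vacuum. The admissible solution is given by an explicit formula and is the greatest motion that respects the speed and acceleration bounds. For concave acceleration laws, we prove that the standard car-following scheme converges to it at the optimal rate $1/2$.

**Contents.** 1. Introduction. 2. Model, notion of solution and uniqueness. 3. Existence and stability. 4. Numerical approximation of the model. 5. Explicit examples.

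## 1 Introduction

The Lighthill–Whitham–Richards (LWR) model for the traffic density $\rho\in[0,R]$,
$$\partial_t\rho+\partial_x(\rho\,v_e(\rho))=0,\tag{A}$$
lets the first driver at a green light reach full speed instantly. To remove this defect, Lebacque introduced in [15, 16] a two-phase model, which can be written
$$\partial_t\rho+\partial_x(\rho u)=0,\qquad \max\{\,u-v_e(\rho),\ \partial_tu+u\,\partial_xu-a(u)\,\}=0.\tag{B}$$
Here $u$ is the speed and $a$ is the largest available acceleration. Either traffic is at equilibrium, or it is slower and accelerates at the maximal rate. Braking is not limited. The function $a$ is constant in [15, 16]; speed-dependent laws are used in [11, 12].

Lebacque computed particular solutions by a set of construction rules, and Leclercq [17] studied bounded acceleration near bottlenecks. Qiu, Abdelaziz, Abdellatif and Claudel [18] defined a solution through a minimization problem of Lax–Hopf type and computed it for a class of fundamental diagrams. Jin and Laval [12] related the model to a car-following scheme. The closest rigorous result is due to Laurent-Brouty, Costeseque and Goatin [14]. They couple (A) with ODEs for finitely many accelerating leaders, treated as moving flux constraints in the manner of [7], and prove existence by wave-front tracking.

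To our knowledge, the well-posedness of (B) for general data and the convergence of its car-following approximation have remained open. The micro–macro limits of [8, 4] do not apply, since there the speed is a function of the density and of a transported marker. The second-order constraint in (B) also has the wrong sign for the theory of viscosity solutions: the maximum of two trajectories with bounded acceleration need not have bounded acceleration.

We settle both questions on a homogeneous road with a concave fundamental diagram.

* As written, (B) is ill posed. Uniqueness fails for a queue at a green light, and also for Lipschitz data without vacuum (Theorem 5.1).
* With one admissibility condition, (B) has exactly one solution, under conditions on the data that are necessary as well as sufficient. This solution is ahead of every other motion that respects the two bounds (Theorems 2.6 and 3.2).
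* The solution depends on the data in a Lipschitz way and stays within an explicit distance of the LWR solution for all times (Theorems 3.4 and 3.5).
* If $a$ is concave, the car-following scheme satisfies the admissibility condition exactly and converges at the rate $1/2$, which cannot be improved (Theorem 4.2 and Section 5.2).

Several ingredients are classical. Selecting a traffic flow by maximality goes back to [1], and Lax–Hopf formulas for (A) with internal constraints were developed in [6, 3]. Semiconcavity as a uniqueness criterion is due to Douglis [9]. Our discrete estimate is of the one-sided type studied in [2], and the error analysis follows the monotone-scheme and mollification ideas of [5, 13].

Sections 2 and 3 contain the well-posedness theory. Section 4 treats the scheme, and Section 5 gives the examples.

## 2 Model, notion of solution and uniqueness

### 2.1 Model in the vehicle frame

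Throughout the paper we assume that
$$v_e\in\mathrm{Lip}([0,R]),\qquad \bar v:=v_e(0)>0,\qquad v_e(R)=0,\qquad f(\rho):=\rho v_e(\rho)\ \text{is concave}.$$
In particular $v_e$ is nonincreasing. The Greenshields and triangular diagrams are both allowed. We also assume that $a\in C^1([0,\bar v])$ is positive on $[0,\bar v)$, and we set $\bar a=\|a\|_\infty$ and $\kappa=\|a'\|_\infty$.

Let $s_*=1/R$. The speed–spacing relation $V(s)=v_e(1/s)=sf(1/s)$ is concave and nondecreasing on $[s_*,\infty)$, with $V(s_*)=0$. Its Lipschitz constant is $L=V'(s_*+)>0$. Define
$$H(c)=\sup_{s\ge s_*}\{V(s)-cs\},\qquad c\in[0,L].$$
This function is convex and continuous, with $H(0)=\bar v$, $H(L)=-Ls_*$ and $-cs_*\le H(c)\le\bar v$. By duality,
$$V(s)=\min_{c\in[0,L]}\{cs+H(c)\},\qquad f(\rho)=\min_{c\in[0,L]}\{c+\rho H(c)\}.\tag{2.1}$$

Let $G(\cdot,w)$ solve $\partial_tG=a(G)$ with $G(0,w)=w$, stopped if it reaches $\bar v$. The distance covered in free acceleration is $\Xi(t,w)=\int_0^tG(\tau,w)\,d\tau$. Both functions are nondecreasing in each variable, and
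$$\Xi(t+h,w)=\Xi(t,w)+\Xi(h,G(t,w)),\qquad |\Xi(t,w)-\Xi(t,w')|\le te^{\kappa t}|w-w'|.\tag{2.2}$$

Vehicles are labelled by $m\in\mathbb R$, increasing downstream. An *initial datum* consists of positions $X_0:\mathbb R\to\mathbb R$ and speeds $v_0:\mathbb R\to[0,\bar v]$ with the following properties.

* **(D1)** $X_0$ is left-continuous, and $X_0(m')-X_0(m)\ge s_*(m'-m)$ for $m'\ge m$.
* **(D2)** $v_0(m)\le\liminf_j v_0(m_j)$ whenever $m_j\to m$ and $X_0(m_j)\to X_0(m)$.
* **(D3)** $v_0\le V(X_0')$ almost everywhere.

Jumps of $X_0$ represent empty stretches of road. Condition (D2) makes $v_0$ lower semicontinuous outside a countable set, hence measurable.

In Eulerian terms, take any measurable $\rho_0:\mathbb R\to[0,R]$ with infinite mass on both half-lines, and any lower semicontinuous $u_0:\mathbb R\to[0,\bar v]$ with $u_0\le v_e(\rho_0)$ a.e. Then $X_0(m)=\min\{x:\int_0^x\rho_0\ge m\}$ and $v_0=u_0\circ X_0$ form an initial datum. The infinite mass is only a convenience, see Section 3.3. We write
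$$\Phi(t,m)=X_0(m)+\Xi(t,v_0(m))$$
for the trajectory that vehicle $m$ would follow on an empty road.

### 2.2 Notion of solution

We consider maps $X:[0,\infty)\times\mathbb R\to\mathbb R$ with two properties.

* **(F1)** For every $t$, the function $X(t,\cdot)$ satisfies (D1).
* **(F2)** For every $m$, the function $X(\cdot,m)$ is Lipschitz, with $0\le\partial_tX\le\bar v$ and $\partial_t^2X\le a(\partial_tX)$ in the sense of distributions.

By (F2), $X(t,m)-\bar at^2/2$ is concave in $t$. We denote by $v(t,m)$ the left time derivative of $X$ for $t>0$, and the right one for $t=0$. Concavity and Gronwall's lemma give
$$v(t,m)\le\frac{X(t,m)-X(t-h,m)}h+\frac{\bar ah}2\quad(0<h\le t),\qquad v(t,m)\le G(t,v(0,m)).\tag{2.3}$$

The *counting function* $n(t,x)=\max\{m:X(t,m)\le x\}$ satisfies
$$X(t,m)\le x\iff n(t,x)\ge m,\qquad n(t,X(t,m))=m.\tag{2.4}$$
It is nondecreasing and $R$-Lipschitz in $x$, and
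$$n(t+h,x)\le n(t,x)\le n(t+h,x+\bar vh)\qquad(h\ge0).\tag{2.5}$$
Hence $n$ is Lipschitz. The density and the Eulerian speed are
$$\rho=\partial_xn,\qquad u(t,x)=v(t,n(t,x)).$$
On an empty stretch, $u$ is thus the speed of the vehicle just behind it.

**Definition 2.1.** A map $X$ satisfying (F1) and (F2) is a *feasible motion* if $u\le v_e(\rho)$ a.e. It is a *solution* of (B) with datum $(X_0,v_0)$ if, in addition,

(i) $X(0,\cdot)=X_0$ and $v(0,\cdot)=v_0$;

(ii) for a.e. $(t,x)$ such that $u<v_e(\rho)$, the left derivative at time $t$ of the speed of vehicle $n(t,x)$ equals $a(u(t,x))$.

**Definition 2.2.** A solution is *admissible* if, for a.e. $(t,x)$ such that $u<v_e(\rho)$, the vehicle $m=n(t,x)$ has accelerated at the maximal rate during the whole interval $(0,t)$.

By (2.3), this last condition is equivalent to $X(t,m)=\Phi(t,m)$. It implies condition (ii) of Definition 2.1.

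**Remark 2.1.** The following computation, which is not used in the proofs, relates admissibility to the Lax condition. Let $s=\partial_mX$, so that $\partial_ts=\partial_mv$. Suppose that $s$ and $v$ are continuous and piecewise $C^1$ across a curve $t=\tau(m)$, and set $\sigma=-\tau'(m)$. Assume that vehicles reach this curve at equilibrium with acceleration $\alpha<a(v)$, and leave it with acceleration $a(v)$. Since $\partial_mv-\sigma\partial_tv$ is continuous, just after the curve we have
$$\partial_t\big(V(s)-v\big)=\big(\sigma V'(s)-1\big)\big(a(v)-\alpha\big).$$
A transversal exit from equilibrium therefore requires $1/\sigma<V'(s)$. The phase boundary then moves through the traffic more slowly than the characteristics of (A), which emanate from it as they do from an expansion shock.

**Lemma 2.3.** *Let $X$ satisfy (F1) and (F2). Then $\partial_tn+\rho u=0$ at every point with $t>0$ where $n$ is differentiable. In particular $\partial_t\rho+\partial_x(\rho u)=0$. Moreover, feasibility is equivalent to each of the following conditions, where the last two are required for all $t,\theta\ge0$, $x,m\in\mathbb R$ and $c\in[0,L]$:*
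$$\partial_tn+f(\partial_xn)\ge0\quad\text{a.e.},\tag{2.6}$$
$$n(t+\theta,x+\theta H(c))\ge n(t,x)-c\theta,\tag{2.7}$$
$$X(t+\theta,m-c\theta)\le X(t,m)+\theta H(c).\tag{2.8}$$

**Proof.** Let $n$ be differentiable at $(t,x)$, and set $m=n(t,x)$. If $\rho=0$, then (2.5) gives $\partial_tn=0$. If $\rho>0$, then $X(t,m)=x$, because $n(t,\cdot)$ is constant on $[X(t,m),x]$. Differentiating $n(t-h,X(t-h,m))=m$ at $h=0+$ gives $\partial_tn+\rho u=0$.

The bound $u\le v_e(\rho)$ is automatic where $\rho=0$, so feasibility is equivalent to (2.6). By (2.1), condition (2.6) says that $\partial_tn+H(c)\partial_xn+c\ge0$ a.e. for every $c$. Since $n$ is Lipschitz, this is (2.7). Finally, (2.7) and (2.8) are equivalent by (2.4). $\square$

The next lemma shows that the conditions on the data are necessary.

**Lemma 2.4.** *Let $X$ be feasible and let $\tau\ge0$. Then $X(\tau,\cdot)$ and the right time derivative $v_+$ of $X$ at time $\tau$ satisfy (D1)–(D3).*

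**Proof.** Condition (D1) is (F1). Let $m_j\to m$ with $X(\tau,m_j)\to X(\tau,m)$. The function $X(\tau+h,\cdot)$ is lower semicontinuous, so
$$X(\tau+h,m)\le\liminf_jX(\tau+h,m_j)\le X(\tau,m)+h\liminf_jv_+(m_j)+\bar ah^2/2.$$
Letting $h\to0$ gives (D2). By (2.8), $X(\tau+\theta,m)\le X(\tau,m+c\theta)+\theta H(c)$. Hence $v_+\le c\,\partial_mX+H(c)$ wherever $X(\tau,\cdot)$ is differentiable, and (D3) follows from (2.1). $\square$

### 2.3 Uniqueness of the admissible solution

Inside the equilibrium phase, the bound on the acceleration acts as an entropy condition.

**Lemma 2.5.** *Let $X$ be feasible, with $u=v_e(\rho)$ a.e. in an open set $U\subset(0,\infty)\times\mathbb R$. Let $\varphi$ be $C^1$, and suppose that $n-\varphi$, restricted to $\{t\le t_0\}$, has a local maximum at $(t_0,x_0)\in U$. Then, at this point, $p:=\partial_x\varphi\in[0,R]$ and $\partial_t\varphi+f(p)\le0$.*

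**Proof.** We have $p\in[0,R]$ because $0\le\partial_xn\le R$. Since $n$ is nonincreasing in time, $\partial_t\varphi(t_0,x_0)\le0$. This settles the case $p=0$.

Let $p>0$ and $m_0=n(t_0,x_0)$. Then $n(t_0,x)<m_0$ for $x<x_0$, so $X(t_0,m_0)=x_0$. By (2.4), we have $\varphi(t,X(t,m_0))\ge\varphi(t_0,x_0)$ for $t$ slightly less than $t_0$. With $w=v(t_0,m_0)$, this gives $\partial_t\varphi+pw\le0$. It remains to prove that $w\ge v_e(p)$.

Suppose instead that $w<w'<v_e(p)$. Fix $h\in(0,t_0)$ such that
$$\frac{X(t_0,m_0)-X(t_0-h,m_0)}h+\frac{\bar ah}2<w'.$$
For small $\delta>0$, the set
$$W=\{(t,x):|t-t_0|<\delta,\ X(t,m_0)<x<X(t,m_0)+\delta\}$$
is contained in $U$. If $(t,x)\in W$ and $m=n(t,x)$, then $m\ge m_0$ and $X(t,m)\le x$. By (2.3), for $\delta$ small enough,
$$u(t,x)\le\frac{X(t,m_0)+\delta-X(t-h,m_0)}h+\frac{\bar ah}2\le w'.$$
Hence $\rho\ge p':=\min\{r:v_e(r)\le w'\}$ a.e. in $W$, and $p'>p$. Integrating in $x$ and using the continuity of $n$, we obtain $n(t_0,x_0+z)\ge m_0+p'z$ for $0<z<\delta$. This contradicts the maximum property. $\square$

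We will use the following regularization twice. Let $\nu$ be the counting function of a feasible motion, and let $\zeta$ be a smooth probability density supported in $(0,1)^2$. Set
$$\nu_\varepsilon(t,x)=\iint\nu(t+\varepsilon\tau,x-\varepsilon z)\,\zeta(\tau,z)\,d\tau\,dz.$$
By (2.6) and Jensen's inequality, there is a constant $C_0=C_0(R,\bar v,\zeta)$ such that
$$\partial_t\nu_\varepsilon+f(\partial_x\nu_\varepsilon)\ge0,\qquad 0\le\partial_x\nu_\varepsilon\le R,\qquad|\nu_\varepsilon-\nu|\le C_0\varepsilon,\qquad|D^2\nu_\varepsilon|\le C_0/\varepsilon.\tag{2.9}$$

**Theorem 2.6.** *Let $X$ be an admissible solution with datum $(X_0,v_0)$. Let $Y$ be a feasible motion whose initial positions and speeds are at most $X_0$ and $v_0$. Then $Y\le X$. In particular, there is at most one admissible solution.*

**Proof.** Let $n$ and $\nu$ be the counting functions of $X$ and $Y$. By (2.4), we have to show that $n\le\nu$. This holds at $t=0$, and (2.5) gives $n-\nu\le R\bar vt$.

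Consider the open set $U=\{n>\nu\}$. For $(t,x)\in U$ and $m=n(t,x)$, we have
$$X(t,m)\le x<Y(t,m)\le\Phi(t,m),$$
where the last inequality comes from (2.3). Since $X$ is admissible, $u=v_e(\rho)$ a.e. in $U$.

Fix $T,\varepsilon,\eta>0$ and set
$$\varphi=\nu_\varepsilon+C_0\varepsilon+\eta\,(1+\|f'\|_\infty)\,t+\eta\sqrt{1+x^2}.$$
Then $\varphi\ge\nu$. If $n-\varphi$ takes a positive value on $[0,T]\times\mathbb R$, it attains its maximum over this strip at a point of $U$. There, Lemma 2.5 gives $\partial_t\varphi+f(\partial_x\varphi)\le0$, whereas (2.9) gives $\partial_t\varphi+f(\partial_x\varphi)\ge\eta$. Therefore $n\le\varphi$ on the strip, and we let $\varepsilon,\eta\to0$. $\square$

## 3 Existence and stability

### 3.1 Construction of the solution

We regard every vehicle as a moving obstacle for those behind it. Let $K\subset\mathbb R^3$ be the closure of $\{(m,X_0(m),v_0(m)):m\in\mathbb R\}$. By (D1) and (D2), a point $(\mu,y,w)\in K$ is of one of two kinds:

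* $y=X_0(\mu)$ and $w\ge v_0(\mu)$;
* $y=X_0(\mu+)>X_0(\mu)$, and the point is a limit of points $(\mu_j,X_0(\mu_j),v_0(\mu_j))$ with $\mu_j>\mu$.

Define
$$X(t,m)=\min\big\{\,y+\Xi(t-\theta,w)+\theta H(c)\ :\ \theta\in[0,t],\ c\in[0,L],\ (m+c\theta,y,w)\in K\,\big\}.\tag{3.1}$$
By compactness, the minimum is attained and $X(t,\cdot)$ is lower semicontinuous. Clearly $X(0,\cdot)=X_0$. The choices $\theta=0$ and $\theta=t$ give
$$X(t,m)\le\Phi(t,m),\qquad X(t,m)\le X_0(m+ct)+tH(c).\tag{3.2}$$

Condition (D3) will be used in the form
$$X_0(\mu+ch)-X_0(\mu)+hH(c)\ge\int_0^hv_0(\mu+c\tau)\,d\tau\qquad(h\ge0,\ c\in[0,L]).\tag{3.3}$$
For $c>0$, this follows by integrating $cX_0'+H(c)\ge V(X_0')\ge v_0$. For $c=0$, it holds because $H(0)=\bar v$.

**Proposition 3.1.** *The map (3.1) is a feasible motion.*

**Proof.** *Step 1: inequality (2.8).* Let $(\theta,c,y,w)$ be a minimizer at $(t,m)$, and let $h>0$ and $c'\in[0,L]$. Then $\big(\theta+h,\frac{c\theta+c'h}{\theta+h},y,w\big)$ is a competitor at $(t+h,m-c'h)$. The convexity of $H$ gives $X(t+h,m-c'h)\le X(t,m)+hH(c')$. In particular, $X(t+h,m)\le X(t,m)+\bar vh$.

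*Step 2: monotonicity.* Let $t_1<t$, and take the same minimizer. If $\theta\le t_1$, it is a competitor at $(t_1,m)$, so $X(t_1,m)\le X(t,m)$. If $\theta>t_1$, we use (3.2), (D1) and $H(c)\ge-cs_*$:
$$X(t_1,m)\le X_0(m+ct_1)+t_1H(c)\le y-cs_*(\theta-t_1)+t_1H(c)\le y+\theta H(c)\le X(t,m).$$
Thus $0\le\partial_tX\le\bar v$.

Now let $\delta>0$. If $t\ge\delta/L$, Step 1 with $c'=L$ gives $X(t,m-\delta)\le X(t-\delta/L,m)-s_*\delta$. If $t<\delta/L$, then
$$X(t,m-\delta)\le X_0(m-\delta+Lt)-Ls_*t\le X_0(m)-s_*\delta.$$
In both cases $X(t,m-\delta)\le X(t,m)-s_*\delta$. Together with lower semicontinuity, this proves (F1).

*Step 3: the acceleration bound.* Fix $m$ and write $z=X(\cdot,m)$. We claim that, at every $t>0$ where $z$ is differentiable,
$$z(t+h)\le z(t)+\Xi(h,z'(t))\qquad\text{for all }h\ge0.\tag{3.4}$$
A minimizer $(\theta,c,y,w)$ at $(t,m)$ remains a competitor at later times. By (2.2), it suffices to find one with $G(t-\theta,w)\le z'(t)$.

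If $\theta<t$, the minimizer is also a competitor at slightly earlier times. Then
$$z(t)-z(t-h)\ge\Xi(t-\theta,w)-\Xi(t-\theta-h,w),$$
and the inequality follows.

If $\theta=t$, set $\mu=m+ct$. Minimality forces $y=X_0(\mu)$, and we may choose $w=v_0(\mu)$. By (3.2) and (3.3),
$$z(t)-z(t-h)\ge X_0(\mu)-X_0(\mu-ch)+hH(c)\ge\int_0^hv_0(\mu-c\tau)\,d\tau.$$
Since $X_0$ is left-continuous, (D2) yields $z'(t)\ge v_0(\mu)=G(0,w)$. This proves (3.4).

Set $\tilde z(t)=z(t)-\bar at^2/2$. By (3.4), $\tilde z(t')\le\tilde z(t)+\tilde z'(t)(t'-t)$ for a.e. $t$ and all $t'>t$. For fixed $t'$, the locally Lipschitz function
$$t\longmapsto\frac{\tilde z(t')-\tilde z(t)}{t'-t},\qquad t\in[0,t'),$$
therefore has a nonpositive derivative. Hence $\tilde z$ is concave. So $z''$ is a measure with nonpositive singular part, and $z$ has a second-order Taylor expansion at a.e. $t$. Comparing this expansion with (3.4) shows that the absolutely continuous part of $z''$ is at most $a(z')$.

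This proves (F2). Feasibility follows from Step 1 and Lemma 2.3. $\square$

**Theorem 3.2.** *For every datum satisfying (D1)–(D3), the model (B) has a unique admissible solution. It is given by (3.1), and it is the greatest feasible motion with this datum.*

**Proof.** In view of Theorem 2.6 and Proposition 3.1, only the initial speed and the admissibility of (3.1) remain to be checked.

*Initial speed.* By (3.2), $v(0,m)\le v_0(m)$. Let $t\downarrow0$, and let $(\theta,c,y,w)$ be minimizers at $(t,m)$. We have
$$X_0(m)\le X_0(m+c\theta)\le y\le X_0(m)+(\bar v+Ls_*)t,$$
so $y\to X_0(m)$. By (D2), $v_0\ge v_0(m)-o(1)$ on $[m,m+c\theta]$. Also $w\ge v_0(m)-o(1)$, since every limit point of $(m+c\theta,y,w)$ is a point of $K$ of the first kind. Then (3.3) gives
$$X(t,m)\ge X_0(m)+\int_0^\theta v_0(m+c\tau)\,d\tau+(t-\theta)w\ge X_0(m)+t\,\big(v_0(m)-o(1)\big).$$
Hence $v(0,m)=v_0(m)$.

*Admissibility.* Let $n$ be differentiable at $(t,x)$, with $t>0$. We may assume that $(t,x)$ lies on none of the trajectories whose label is a jump point of $X_0$, since these countably many curves form a null set. Let $m=n(t,x)$, and let $(\theta,c,y,w)$ be a minimizer at $(t,m)$.

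Suppose that $\theta>0$. For $0<h\le\theta$, the quadruple $(\theta-h,c,y,w)$ is a competitor at $(t-h,m+ch)$, so
$$X(t-h,m+ch)\le X(t,m)-hH(c)\le x-hH(c).\tag{3.5}$$
Thus $n(t-h,x-hH(c))\ge m+ch$. Letting $h\to0$ and using Lemma 2.3, we get
$$\rho u\ge c+\rho H(c)\ge f(\rho).$$
If $\rho>0$, this says that $u\ge v_e(\rho)$. If $\rho=0$, it forces $c=0$, and then (3.5) gives $u=\bar v=v_e(0)$.

Suppose that $\theta=0$. If $(m,y,w)$ were of the second kind, there would be labels $\mu_j>m$ with
$$x<X(t,\mu_j)\le\Phi(t,\mu_j)\longrightarrow y+\Xi(t,w)=X(t,m)\le x.$$
Then $x=X(t,m)$ and $m$ is a jump point of $X_0$, which we excluded. So the point is of the first kind, and $X(t,m)\ge\Phi(t,m)$. Equality holds by (3.2).

At almost every point, therefore, either $u=v_e(\rho)$ or $X(t,m)=\Phi(t,m)$. $\square$

**Remark 3.1.** By Lemma 2.4, the state of the solution at any time is again an initial datum. Admissibility is preserved under time shifts, so the admissible solutions form a semigroup.

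### 3.2 Stability with respect to the data and to the acceleration law

For $K,K'\subset\mathbb R^2\times[0,\bar v]$, let $d(K,K')$ be the infimum of the numbers $\delta>0$ with the following property: for every point $(\mu,y,w)$ of either set, the other set contains a point $(\mu',y',w')$ with
$$\mu'\ge\mu-\delta,\qquad y'\le y+\delta,\qquad w'\le w+\delta.\tag{3.6}$$
This quantity is at most the Hausdorff distance. For the sets associated with two data, it is at most $\max\{\|X_0-X_0'\|_\infty,\|v_0-v_0'\|_\infty\}$.

By (3.2) and continuity, the counting function of the admissible solution satisfies
$$n(t,y+\Xi(t,w))\ge\mu\qquad\text{for all }(\mu,y,w)\in K.\tag{3.7}$$
It is the smallest function with properties (2.7) and (3.7), in the following quantitative sense.

**Lemma 3.3.** *Let $\nu:[0,T]\times\mathbb R\to\mathbb R$ be nondecreasing in $x$. Suppose that, for all $(\mu,y,w)\in K$, all $x\in\mathbb R$, all $c\in[0,L]$ and all $0\le t\le t+\theta\le T$,*
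$$\nu(t,y+\Xi(t,w))\ge\mu-\alpha,\qquad\nu(t+\theta,x+\theta H(c))\ge\nu(t,x)-c\theta-\beta.$$
*Then $\nu\ge n-\alpha-\beta$.*

**Proof.** Let $m=n(t,x)$, and let $(\theta,c,y,w)$ be a minimizer in (3.1). Then
$$\nu(t,x)\ge\nu(t,X(t,m))\ge\nu\big(t-\theta,y+\Xi(t-\theta,w)\big)-c\theta-\beta\ge m-\alpha-\beta.\qquad\square$$

**Theorem 3.4.** *Let $n$ and $n'$ be the counting functions of two admissible solutions, whose data have associated sets $K$ and $K'$. Then, for all $t\ge0$,*
$$\|n(t)-n'(t)\|_\infty\le\big(1+R+Rte^{\kappa t}\big)\,d(K,K').$$

**Proof.** Let $\delta>d(K,K')$ and $T>0$. Given $(\mu,y,w)\in K$, choose a point of $K'$ as in (3.6). By (2.2), and by (3.7) for $n'$, we have for $t\le T$
$$n'(t,y+\Xi(t,w))\ge\mu-\delta-R\delta(1+Te^{\kappa T}).$$
Since $n'$ satisfies (2.7), Lemma 3.3 applies with $\beta=0$. We conclude by exchanging $n$ and $n'$. $\square$

The Lax–Hopf solution of (A) with the same initial positions is (see [6, 3])
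$$X^{\rm LWR}(t,m)=\min_{c\in[0,L]}\{X_0(m+ct)+tH(c)\}.$$
We denote its counting function by $n^{\rm LWR}$.

**Theorem 3.5.** *Let $D=\int_0^{\bar v}\frac{\bar v-w}{a(w)}\,dw$. Every admissible solution satisfies, for all times,*
$$0\le X^{\rm LWR}-X\le D,\qquad0\le n-n^{\rm LWR}\le RD.$$
*For a constant acceleration bound $a\equiv A$, one has $D=\bar v^2/(2A)$.*

**Proof.** The inequality $X\le X^{\rm LWR}$ follows from (3.2). For the other bound, note that $\Xi(t,w)\ge\Xi(t,0)\ge\bar vt-D$. By convexity, $(t-\theta)\bar v+\theta H(c)\ge tH(c\theta/t)$. Every competitor in (3.1) therefore has value at least
$$X_0(m+c\theta)+tH(c\theta/t)-D\ge X^{\rm LWR}(t,m)-D.$$
The bounds on $n$ follow from (2.4) and the Lipschitz continuity in $x$. $\square$

### 3.3 Discussion

The minimizers in (3.1) have labels in $[m,m+Lt]$ and positions at most $X_0(m)+(\bar v+Ls_*)t$. Vehicles behind, or far ahead, thus have no influence. On a bounded time interval, a platoon of finite mass on an empty road is obtained by adding other vehicles sufficiently far away.

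The constant $D$ is finite whenever $a$ is concave. In that case, the number of vehicles passing a given point during any time interval differs from the LWR prediction by at most $RD$. Bounded acceleration alone therefore causes no lasting capacity drop on a homogeneous road. Some non-admissible solutions, by contrast, discharge a queue at an arbitrarily low rate (Section 5.1).

We do not treat junctions, space-dependent diagrams or non-concave diagrams.

## 4 Numerical approximation of the model

### 4.1 The car-following scheme

In this section we also assume that $a$ is concave. This covers the constant law, the linear law $A(1-w/\bar v)$ and the law of Gipps [10]. Fix a vehicle mass $\ell\in(0,1]$ and a time step $\Delta t$ such that
$$\lambda L\le1,\qquad\kappa\Delta t\le1,\qquad\text{where }\lambda=\Delta t/\ell.\tag{4.1}$$
The function $\psi(w)=\min\{w+\Delta t\,a(w),\bar v\}$ is then nondecreasing and concave on $[0,\bar v]$. We consider the usual bounded-acceleration scheme [12], for $i\in\mathbb Z$ and $k\ge0$:
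$$x_i^{k+1}=x_i^k+\Delta t\,v_i^k,\qquad s_i^k=\frac{x_{i+1}^k-x_i^k}\ell,\qquad v_i^{k+1}=\min\{\psi(v_i^k),V(s_i^{k+1})\}.\tag{4.2}$$
The discrete data are assumed to satisfy $s_i^0\ge s_*$ and $0\le v_i^0\le V(s_i^0)$.

Let $t^k=k\Delta t$, and let $x_i(t)$ be the piecewise affine interpolation of the positions. We set
$$n_\Delta(t,x)=\ell\max\{i:x_i(t)\le x\},\qquad K_\Delta=\{(i\ell,x_i^0,v_i^0):i\in\mathbb Z\}.$$

### 4.2 Stability and discrete admissibility

No admissibility condition is built into (4.2). The scheme nevertheless satisfies one exactly.

**Proposition 4.1.** *For all $i$ and $k$:*

(i) *$s_i^k\ge s_*$, $\ 0\le v_i^k\le V(s_i^k)$, and $x_i^{k+1}\le x_{i+1}^k-\ell s_*$;*

(ii) *if $k\ge1$ and $v_i^k=V(s_i^k)$, then $v_i^{k+1}=V(s_i^{k+1})$.*

*Consequently, if $v_i^k<V(s_i^k)$, then $v_i^j=\psi(v_i^{j-1})$ for all $1\le j\le k$.*

**Proof.** (i) This follows by induction from $\Delta t\,V(s)\le\ell(s-s_*)$, which is a consequence of (4.1).

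(ii) Let $\gamma=\lambda V'(s_i^k+)\in[0,1]$. We have
$$s_i^{k+1}=s_i^k+\lambda(v_{i+1}^k-v_i^k),\qquad s_i^{k-1}=s_i^k-\lambda(v_{i+1}^{k-1}-v_i^{k-1}).$$
The graph of $V$ lies below its tangent at $s_i^k$, and $V(s_i^k)=v_i^k$. Hence
$$V(s_i^{k+1})\le(1-\gamma)v_i^k+\gamma v_{i+1}^k,\qquad v_i^{k-1}\le V(s_i^{k-1})\le v_i^k-\gamma(v_{i+1}^{k-1}-v_i^{k-1}).$$
The second chain says that $(1-\gamma)v_i^{k-1}+\gamma v_{i+1}^{k-1}\le v_i^k$. Since $\psi$ is concave and nondecreasing,
$$V(s_i^{k+1})\le(1-\gamma)\psi(v_i^{k-1})+\gamma\psi(v_{i+1}^{k-1})\le\psi(v_i^k).$$
The minimum in (4.2) therefore equals $V(s_i^{k+1})$. $\square$

From now on, $T>0$ is fixed and $C$ denotes constants depending only on $T$, $v_e$ and $a$. The iterates of $\psi$ are the Euler approximations of $G$, and $\Delta t\le\ell/L$. Thus, for $t,t^k\le T$,
$$x_i(t)\le x_i^0+\Xi(t,v_i^0)+C\ell,\tag{4.3}$$
$$x_i^{k+1}\ge x_i^0+\Xi(t^{k+1},v_i^0)-C\ell\qquad\text{if }v_i^k<V(s_i^k).\tag{4.4}$$
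Here (4.4) uses the last assertion of Proposition 4.1. Part (i) also gives
$$|n_\Delta(t,x)-n_\Delta(t,x')|\le R|x-x'|+\ell.\tag{4.5}$$

### 4.3 Convergence and error estimate

**Theorem 4.2.** *Let $n$ be the counting function of the admissible solution. If $a$ is concave and (4.1) holds, then*
$$\sup_{[0,T]\times\mathbb R}|n_\Delta-n|\le C\big(d(K,K_\Delta)+\sqrt\ell\,\big).$$

**Proof.** Let $\delta>d(K,K_\Delta)$ and $\varepsilon=\sqrt\ell$.

*Step 1: upper bound on $n_\Delta$.* Let $\varphi=n_\varepsilon+\alpha+\beta t$, where $n_\varepsilon$ is the regularization in (2.9). We show by induction that, for suitable $\alpha\le C(\delta+\varepsilon)$ and $\beta\le C\varepsilon$,
$$\varphi(t^k,x_i^k)\ge i\ell\qquad\text{for all }i\text{ and all }t^k\le T.\tag{4.6}$$
By (3.6), (3.7) and (2.2), we have $n(t,x_i^0+\Xi(t,v_i^0))\ge i\ell-C\delta$. In view of (4.4), we can choose $\alpha$ so that (4.6) holds at step $0$, and at step $k+1$ for every $i$ with $v_i^k<V(s_i^k)$.

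It remains to treat the case $v_i^k=V(s_i^k)$, assuming (4.6) at step $k$. The function $\varphi(t^k,\cdot)$ is nondecreasing and maps $\mathbb R$ onto $\mathbb R$. Let $y_j$ be the smallest point where it equals $j\ell$. Then $y_j\le x_j^k$ and $y_{i+1}-y_i\ge\ell s_*$. By (4.1), the map $(x,x')\mapsto x+\Delta t\,V((x'-x)/\ell)$ is nondecreasing in both variables. Hence
$$x_i^{k+1}\ge y_i+\Delta t\,v_e(\bar\rho),\qquad\text{where }\bar\rho=\frac\ell{y_{i+1}-y_i}.$$

The number $\bar\rho$ is the mean of $\partial_x\varphi(t^k,\cdot)$ over an interval of length $\ell/\bar\rho$ starting at $y_i$. Setting $p=\partial_x\varphi(t^k,y_i)$, we deduce that $\bar\rho-p\le C\ell/(\varepsilon\bar\rho)$. If $\bar\rho>p$, this gives
$$f(p)-p\,v_e(\bar\rho)\le\|v_e'\|_\infty\,p\,(\bar\rho-p)\le C\ell/\varepsilon.$$
If $\bar\rho\le p$, the left-hand side is nonpositive. Taylor's formula and (2.9) now yield
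$$\varphi(t^{k+1},x_i^{k+1})\ge i\ell+\Delta t\big(\partial_t\varphi(t^k,y_i)+p\,v_e(\bar\rho)\big)-\frac{C\Delta t^2}\varepsilon\ge i\ell+\Delta t\Big(\beta-\frac{C\ell}\varepsilon\Big).$$
The choice $\beta=C\ell/\varepsilon$ closes the induction.

If $t\in[t^k,t^{k+1}]$ and $n_\Delta(t,x)=i\ell$, then $x\ge x_i^k$. So (4.6) gives $n_\Delta\le n+C(\delta+\varepsilon)$.

*Step 2: lower bound on $n_\Delta$.* Let $\chi_\varepsilon$ be a standard mollifier in $x$ of width $\varepsilon$, and set $\nu=n_\Delta*\chi_\varepsilon$. By (4.5), $|\nu-n_\Delta|\le C\varepsilon$. We check the hypotheses of Lemma 3.3.

For $(\mu,y,w)\in K$, conditions (3.6) and (4.3) provide a vehicle $j$ with $j\ell\ge\mu-\delta$ and $x_j(t)\le y+\Xi(t,w)+C(\delta+\ell)$. By (4.5),
$$\nu(t,y+\Xi(t,w))\ge\mu-C(\delta+\varepsilon).$$

Next, fix $c\in[0,L]$ and $t\in(t^k,t^{k+1})$. Then
$$-\big(\partial_t+H(c)\partial_x\big)\nu=\sum_i\ell\,\big(v_i^k-H(c)\big)\,\chi_\varepsilon(x-x_i(t)).$$
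Let $I_i=[x_i^k,x_{i+1}^k]$. By (2.1) and Proposition 4.1 (i),
$$\ell\,\big(v_i^k-H(c)\big)\le\min\{c|I_i|,\ (\bar v+Ls_*)\ell\}.$$
Moreover $x_i(t)\in I_i$, so
$$\chi_\varepsilon(x-x_i(t))\le\frac1{|I_i|}\int_{I_i}\chi_\varepsilon(x-z)\,dz+\int_{I_i}|\chi_\varepsilon'(x-z)|\,dz.$$
Summing over $i$, we obtain $-(\partial_t+H(c)\partial_x)\nu\le c+C\ell/\varepsilon$. Integration along lines of speed $H(c)$ gives the second hypothesis of Lemma 3.3, with $\beta=C\varepsilon$. Hence $n_\Delta\ge n-C(\delta+\varepsilon)$. $\square$

It remains to discretize the data.

**Proposition 4.3.** *Let $r\ge\sqrt\ell$, and suppose that $n(0,y+r)-n(0,y-r)\ge\ell$ for all $y\in X_0(\mathbb R)$. Set*
$$x_i^0=X_0(i\ell),\qquad\omega_i=\inf\{v_0(m):|X_0(m)-x_i^0|\le r\},\qquad v_i^0=\min\{\omega_i,V(s_i^0)\}.$$
*Then $d(K,K_\Delta)\le Cr$.*

**Proof.** Given $m$, the hypothesis provides $i$ with $|X_0(m)-x_i^0|\le r$. Then $|m-i\ell|\le Rr$ and $v_i^0\le v_0(m)$. This gives one half of (3.6), which extends to the closure $K$ after an arbitrarily small increase of $\delta$.

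Conversely, fix $i$. If $x_{i+1}^0-x_i^0\le r$, then (D3) gives $\omega_i\le V(s_i^0)$, so $v_i^0=\omega_i$. Otherwise $V(s_i^0)\ge v_e(\min\{\ell/r,R\})\ge\bar v-Cr$. In both cases $v_i^0\ge\omega_i-Cr$. There is thus a label $m$ with $|X_0(m)-x_i^0|\le r$, $|m-i\ell|\le Rr$ and $v_0(m)\le v_i^0+Cr$. $\square$

**Remark 4.1.** If the density is bounded below on each platoon and the platoons have lengths bounded below, one can take $r=\sqrt\ell$ for small $\ell$. The error is then $O(\sqrt\ell)$, with no regularity assumption on the speeds beyond (D2). If the datum is arbitrary on a compact set and has density bounded below outside it, compactness allows $r\to0$ as $\ell\to0$, and the scheme still converges uniformly.

## 5 Explicit examples

### 5.1 Non-uniqueness without the admissibility condition

**Theorem 5.1.** *For all $v_e$ and $a$ as in Section 2.1, the following statements hold.*

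(i) *There are data without vacuum, with Lipschitz density and speed, for which (B) has at least two solutions.*

(ii) *Consider a queue at rest behind an empty stretch of length $b>0$:*
$$X_0(m)=s_*m+b\,\mathbf 1_{\{m>0\}},\qquad v_0=0.$$
*For this datum, (B) has a continuum of solutions.*

**Proof.** Fix $\sigma>1/L$. The concave function $w\mapsto V(s_*+\sigma w)-w$ vanishes at $0$ with positive slope, and it is nonpositive at $\bar v$. It therefore has a unique zero $w_\sigma\in(0,\bar v]$ and is positive on $(0,w_\sigma)$. Define
$$X^\sigma(t,m)=s_*m+\int_0^{\max\{t+\sigma m,\,0\}}\min\{G(\tau,0),w_\sigma\}\,d\tau.$$
The speed $v$ is Lipschitz, and the spacing is $s=s_*+\sigma v$. Where $v\in\{0,w_\sigma\}$, we have $v=V(s)$. Where $0<v<w_\sigma$, we have $v<V(s)$ and $\partial_tv=a(v)$. Hence $X^\sigma$ is a solution.

(i) A vehicle $m<0$ stays at rest until time $\sigma|m|$ and then leaves equilibrium, so $X^\sigma$ is not admissible. Theorem 3.2 provides a second solution with the same datum.

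(ii) Choose $\tau>0$ with $G(\tau,0)<w_\sigma$ and $\bar v\tau<b$. On $[0,\tau]$, let the vehicles $m\le0$ follow $X^\sigma$, and keep the others at rest. The leader $m=0$ accelerates at the maximal rate and does not reach the vehicles ahead. This is therefore a solution on $[0,\tau]$.

Its state at time $\tau$ satisfies (D1)–(D3), and we continue it by Theorem 3.2. Speeds are continuous at time $\tau$, so (F2) is preserved and we obtain a global solution. For small $|m|$, vehicle $m<0$ starts at time $\sigma|m|$. Different values of $\sigma$ thus give different solutions. $\square$

**Remark 5.1.** The waves $X^\sigma$ are in the spirit of the moving jams and hysteresis loops of [15]. They contain no shock and no braking, so no condition on discontinuities can exclude them. Their flow $v/(s_*+\sigma v)$ stays below $1/\sigma$, which is arbitrarily small.

### 5.2 Optimality of the convergence rate

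Take a triangular diagram, so that $V(s)=L(s-s_*)$ on some interval $[s_*,s_l]$, and let $s_*\le s_r<s_l$. Consider
$$(X_0(m),v_0(m))=\begin{cases}(s_lm,\ V(s_l)),&m<0,\\(s_rm,\ V(s_r)),&m\ge0.\end{cases}$$
The motion $X(t,m)=X_0(m+Lt)-Ls_*t$ is feasible and at equilibrium, so it is the admissible solution.

Choose $x_i^0=X_0(i\ell)$, $v_i^0=V(s_i^0)$ and $\lambda L=1/2$, with $\ell$ small enough for (4.1) to hold. Then $d(K,K_\Delta)\le\ell$. No spacing increases during the first step, so all vehicles are at equilibrium at step $1$. They remain so by Proposition 4.1, and the scheme reduces to
$$x_i^{k+1}=\tfrac12\big(x_i^k+x_{i+1}^k\big)-Ls_*\Delta t.$$
Let $B_k$ be a binomial random variable with parameters $k$ and $1/2$. For even $k$ and $i=-k/2$, we find
$$X(t^k,i\ell)-x_i^k=\frac{s_l-s_r}2\,\ell\;\mathbb E\Big|B_k-\frac k2\Big|.$$
The right-hand side is of order $\ell\sqrt k=\sqrt{2L\ell t^k}$. Since the density is at least $1/s_l$, the difference $n_\Delta-n$ at $(t^k,x_i^k)$ is at least of this order. The exponent $1/2$ in Theorem 4.2 is therefore optimal.

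### 5.3 Comparison with the model with finitely many leaders

Let the density be positive and piecewise constant with finitely many jumps. Let $v_0$ be the equilibrium speed, with the smaller value taken at each jump.

If $m$ is not located at a downward jump of the speed-determining density, that is, if the equilibrium speed just ahead of $m$ equals $v_0(m)$, then (3.2) gives $X(t,m)\le X_0(m)+v_0(m)t$ for small $t$. Unless $v_0(m)=\bar v$, it follows from (2.3) that $X(t,m)<\Phi(t,m)$ for all $t>0$.

By admissibility, $u=v_e(\rho)$ then holds almost everywhere, except on the empty stretches that open in front of the finitely many leaders placed at downward jumps of the density. This is the structure postulated in [14]. Here it is a consequence of (B), and formula (3.1) extends it to data for which a continuum of vehicles is out of equilibrium.
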